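\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\ep{\varepsilon}

\begin{document}

\title{Algebraic entropy of multidimensionally consistent\\ lattice equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that consistency around the cube implies zero algebraic entropy, for rational lattice equations with any number of fields on vertices and edges. The only additional assumption is that the equation becomes trivial when its two lattice parameters coincide; without it the statement is false. The degrees always grow at most polynomially. If the equation is nondegenerate, they grow at most quadratically, and the equation is equivalent to a matrix Lax equation. For generic parameters, every generic orbit of the periodic problem is a linear motion on a commutative algebraic group. No Lax pair, Poisson structure, singularity pattern or classification is assumed.

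\texttt{MSC: 37K10, 39A14, 16T25, 14E07}

\texttt{Keywords: algebraic entropy, integrability criterion, consistency around the cube, Yang-Baxter map, Lax pair}
\end{abstract}

\section{Introduction}
Several criteria compete for the definition of an integrable discrete equation.
Singularity confinement \cite{SC} is not sufficient, as the Hietarinta-Viallet equation shows \cite{HV}.
The criterion of Bellon and Viallet \cite{BV} asks that the {\em algebraic entropy}
\[
\lambda=\limsup_{N\to\infty}\frac{\ln d_N}{N}
\]
vanish, where $d_N$ is the degree of the solution after $N$ steps as a function of the initial data.
Kanki, Mase and Tokihiro \cite{KMT} computed $\lambda$ for an extended Hietarinta-Viallet equation.
They take as a working principle that $\lambda=0$ characterises integrability, and they point to equations of higher order, for which spaces of initial conditions are hard to construct, as a problem for the future.
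In this paper we prove one half of that principle for lattice equations, whose phase space is infinite dimensional.

For lattice equations the standard structural definition of integrability is {\em consistency around the cube} \cite{Nijhoff,BS,ABS}.
For fields on edges it is the Yang-Baxter equation \cite{Veselov}.
Computations going back to \cite{TGR,Viallet} suggest that consistent equations have polynomial, and usually quadratic, degree growth.
The rigorous results known to us concern particular equations, or require information about their singularities.
They use the factorisation of the iterates into $\tau$-functions \cite{KMMT}, a conjectured pattern of common factors \cite{RT}, or the singularity patterns \cite{Mase}.
Hu \cite{Hu} has recently proved that zero entropy implies polynomial growth for a rational map of a fixed variety.
His exponent depends on the dimension, and his theorem does not tell us when the entropy is zero.
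A related question is whether consistency produces a Lax pair.
This is known if the equation is assumed to act on each field by projective transformations, or more generally through a given group \cite{Nijhoff,BS,SV}.
That assumption is automatic for birational scalar equations. It is not automatic for systems, since birational maps in two or more variables usually generate groups with exponential degree growth.

We consider the following class of equations.
Each vertex of the lattice carries a field $u\in\C^p$.
Each edge carries a field $x\in\C^q$ and a parameter in a smooth irreducible projective curve $C$, and opposite edges of a square have the same parameter.
Two paths join the lower left corner $u_0$ of a square to the upper right corner $u_2$.
The equation expresses the fields on one path through those on the other:
\begin{equation}\label{eq}
(x_1',u_1',x_2')=R(u_0,x_1,u_1,x_2,u_2;\alpha,\beta),
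\end{equation}
where $R$ is rational in all its arguments.
The edges $x_1,x_2$ have parameters $\alpha,\beta$, and $x_1',x_2'$ have parameters $\beta,\alpha$.
The case $q=0$ is a system of quad equations, and the case $p=0$ is a map on edges.

A {\em path} of length $N$ is a tuple $(u_0,x_1,u_1,\dots,x_N,u_N;\alpha_1,\dots,\alpha_N)$.
The {\em flip} $\sigma_k$ applies \eqref{eq} to the steps $k$ and $k+1$, and exchanges $\alpha_k$ and $\alpha_{k+1}$.
Throughout the paper we assume:
\begin{itemize}
\item[(C)] {\em Consistency}: $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$.
\item[(R)] {\em Regularity}: $R$ is defined at the generic point of $\{\alpha=\beta\}$, and there $(x_1',u_1',x_2')=(x_1,u_1,x_2)$.
\end{itemize}
Condition (C) says that the two ways of moving a path across a cube agree.
Condition (R) says that two lattice shifts with the same parameter are the same shift.
It holds, for example, for all equations of the Adler-Bobenko-Suris list \cite{ABS}, for the matrix lattice KdV equation $u_1'=u_1+(\alpha-\beta)(u_2-u_0)^{-1}$, and for the Adler-Yamilov map \cite{AY}.

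Our main result is theorem \ref{poly}: {\em every equation satisfying {\rm(C)} and {\rm(R)} has polynomial degree growth}, and hence zero algebraic entropy (corollary \ref{entropy}).
For nondegenerate equations, which include the quadrirational ones, theorem \ref{quad} gives the bound $d_N=O(N^2)$ and theorem \ref{lax} gives a Lax pair.
The exponent $2$ is that of the lattice KdV equation \cite{TGR}.
We do not follow the singularities of the equation.
Instead we vary one initial value and one parameter together.
By (R) the degree drops when this parameter meets another one, and an intersection number on a surface bounds the size of the drop.

In section \ref{secper} we turn to the periodic problem, whose integrability was the question raised by Veselov \cite{Veselov}.
Theorem \ref{linear} states that its generic orbits are linear motions on commutative algebraic groups.

\section{Algebraic entropy of the equation \eqref{eq}}
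Data are called {\em generic} if their coordinates are algebraically independent over a field of definition of the objects under discussion.
We enlarge the algebraically closed ground field whenever necessary.
The degree of a rational map from a curve to a projective space is the degree of the pull-back of a hyperplane.
For a map of several variables, $\deg_t$ denotes the degree in a scalar variable $t$, the others being generic.
The degree in a vector variable is the degree on a generic line.
We begin with two lemmas on degrees.

\begin{Lemma}\label{comp}
Let $F$ be a rational map from $Y=\PP^{d_1}\times\dots\times\PP^{d_s}\times C$ to a projective space, of degree $f_i$ in the $i$-th factor.
Let $\varphi=(\varphi_i)$ be a map from a smooth projective curve to $Y$, whose image is not contained in the indeterminacy locus of $F$.
Then $\deg(F\circ\varphi)\le\sum_if_i\deg\varphi_i$.
\end{Lemma}
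\begin{proof}
The map $F$ is given by sections, without common divisor, of a line bundle of multidegree $(f_i)$. These sections do not all vanish on the curve.
\end{proof}
For the same reason, degrees do not increase under a specialisation at which the map remains defined.

\begin{Lemma}\label{drop}
Let $F(t,\beta)$ be a rational map from $\PP^1\times C$ to a projective space, with $\deg_tF=f$ and $\deg_\beta F=D$.
Let $b_1,\dots,b_s\in C$ be distinct, and let $f_k$ be the degree of $F(\cdot,b_k)$.
Suppose that for each $k$ we have $F=\Phi_k\circ\varphi_k$, where $\varphi_k$ is a rational map from $\PP^1\times C$ to an embedded projective variety, and
\begin{itemize}
\item $\deg_t\varphi_k\le\kappa$,
\item the closure of the image of $\varphi_k(\cdot,b_k)$ does not meet the indeterminacy locus of $\Phi_k$.
\end{itemize}
Then
\[
\sum_{k=1}^s(f-f_k)^2\le2\kappa fD.
\]
\end{Lemma}
\begin{proof}
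For each $k$, blow up successively the indeterminacy points of $\varphi_k$ that lie on the strict transform $G_k$ of $\PP^1\times\{b_k\}$.
Each blow-up lowers the intersection number of $G_k$ with the moving linear system of $\varphi_k$.
This number starts at $\deg_t\varphi_k$ and remains non-negative, so at most $\kappa$ blow-ups occur over $b_k$.
On the resulting surface $\varphi_k$ is a morphism near $G_k$, and by the second assumption so is $F$.

Let $H$ be the class of the moving linear system of $F$ on this surface, and let $m_P$ be its multiplicities at the points blown up. Then
\[
f_k=H\cdot G_k=f-\sum_{P\ {\rm over}\ b_k}m_P,\qquad 0\le H^2=2fD-\sum_Pm_P^2 .
\]
The Cauchy-Schwarz inequality gives $(f-f_k)^2\le\kappa\sum_{P\ {\rm over}\ b_k}m_P^2$, and we sum over $k$.
\end{proof}

\begin{Lemma}\label{sym}
The flips define a birational action of the symmetric group $S_N$ on paths of length $N$.
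\end{Lemma}
\begin{proof}
By (R) the flips are dominant. Clearly $\sigma_k$ and $\sigma_l$ commute for $|k-l|\ge2$.
Let us specialise (C) to the parameters $(\alpha,\beta,\alpha)$.
On each side the middle flip is trivial by (R), so $\sigma_1^2=\sigma_2^2$ on such paths.
The right-hand side does not change $x_1,u_1$, and the left-hand side does not change $x_3$.
Thus the square of a flip changes none of its three fields.
\end{proof}

The step with parameter $\alpha_j$ is called {\em line} $j$, in whichever position the flips have put it.
By lemma \ref{sym}, a generic path determines one path for each ordering of its lines, and each of these paths is again generic.
Reversing all paths gives another equation satisfying (C) and (R), which we call the mirror equation.

\begin{Definition}
Let $d=p+q$. The {\em state} of the line in position $k$ is $z_k=(x_k,u_k)\in\C^d\subset\PP^d$.
For $j\notin J\subset\{1,\dots,N\}$, we denote by $z_{j,J}$ the state of line $j$ in any ordering in which $J$ is the set of lines preceding $j$.
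\end{Definition}
This is well defined, since only $\sigma_{k-1}$ and $\sigma_k$ change $z_k$.

\begin{Definition}
Let $\gamma$ be a path of length $n$. Append a line with state $z$ and parameter $\beta$, and move it to the first position.
Its final state is denoted by $M_\gamma(\beta)(z)$, and $M_\gamma(\beta)$ is called the {\em monodromy} of $\gamma$.
For generic $\gamma$, we denote its degree in $z$ by $\delta_n$, and its degree in $\beta$ by $D_n$.
\end{Definition}
We write $\ell_e(\beta)$ for the monodromy of a single step $e=(u,x,u';\alpha)$.
If $e_1,\dots,e_n$ are the steps of $\gamma$, then
\begin{equation}\label{mono}
M_\gamma=\ell_{e_1}\circ\dots\circ\ell_{e_n},\qquad M_{w\gamma}=M_\gamma\quad(w\in S_n),
\end{equation}
where the second identity comes from lemma \ref{sym}. Condition (R) says that $\ell_e$ becomes a constant map at $\beta=\alpha$:
\begin{equation}\label{const}
\ell_e(\alpha)(z)=(x,u').
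\end{equation}

\begin{Proposition}\label{monopoly}
The degrees $\delta_n$ and $D_n$ are bounded by a polynomial in $n$.
\end{Proposition}
\begin{proof}
Let $c\ge1$ be a bound for $\delta_1$ and $D_1$.
For generic $z$, the curve $\beta\mapsto(\ell_{e_{n+1}}(\beta)(z),\beta)$ passes through the generic point $(z_{n+1},\alpha_{n+1})$.
We apply lemma \ref{comp} to this curve and to the monodromy of the first $n$ steps, and obtain
\begin{equation}\label{upper}
D_{n+1}\le D_n+c\,\delta_n.
\end{equation}

Next let $z(t)$ be a generic line in $\PP^d$, and let $F(t,\beta)=M_\gamma(\beta)(z(t))$.
Fix $k\le n$, and reorder $\gamma$ so that line $k$ is last. Let $e$ be the last step of the reordered path and $\gamma'$ the rest.
By \eqref{mono} we have $F=\Phi_k\circ\varphi_k$, where
\[
\varphi_k(t,\beta)=\big(\ell_e(\beta)(z(t)),\beta\big),\qquad\Phi_k(z,\beta)=M_{\gamma'}(\beta)(z).
\]
By \eqref{const}, the image of $\varphi_k(\cdot,\alpha_k)$ is a single point.
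This point is generic over $\gamma'$, so $\Phi_k$ is defined there.
Lemma \ref{drop}, with $b_k=\alpha_k$ and $f_k=0$ for $k=1,\dots,n$, gives
\begin{equation}\label{lower}
n\,\delta_n\le2c\,D_n.
\end{equation}
From \eqref{upper} and \eqref{lower} we get $D_{n+1}\le(1+2c^2/n)D_n$. Hence $D_n$ and $\delta_n$ are $O(n^{2c^2})$.
\end{proof}

\begin{Lemma}\label{move}
There is a polynomial $P$ with the following property.
Let one line of a generic path of length at most $N$ be moved any number of places to the left or to the right.
Then every coordinate of the new fields has degree at most $P(N)$ in every coordinate of the old fields, and in the parameter of the moving line.
\end{Lemma}
\begin{proof}
Suppose the line moves to the left.
Each of its intermediate states has the form $M_\gamma(\beta)(z)$, where $\gamma$ is a part of the old path. Its degree in $\beta$ is some $D_n$ with $n\le N$.
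A coordinate $t$ of the old fields occurs only in $z$ or in at most two consecutive factors of \eqref{mono}.
After these factors the state has bounded degree in $t$, and the remaining factors form a monodromy independent of $t$.
So the degree in $t$ is $O(1+\max_{n\le N}\delta_n)$.
Each field that changes is a component of $R$, evaluated at old fields and at one such state.
The claim follows from lemma \ref{comp} and proposition \ref{monopoly}.
For a move to the right we use the mirror equation.
\end{proof}

\subsection{The general case}
\begin{Theorem}\label{poly}
There are constants $A$ and $\nu$, depending only on $R$, such that for a generic path of length $N$, every coordinate of every $z_{j,J}$ has total degree at most $AN^\nu$ in the fields of the path.
\end{Theorem}
\begin{proof}
Let $g_N$ be the maximum of $\deg_tz_{j,J}$ over all $j$ and $J$, and all coordinates $t$ of the fields of the path.
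There are $O(N)$ such coordinates, so it is enough to bound $g_N$ by a polynomial.
Fix $t,j,J$, and let $f=\deg_tz_{j,J}$.

If $N\notin J\cup\{j\}$, the last line plays no role and $f\le g_{N-1}$.
If $J\cup\{j\}$ contains all the lines, then $z_{j,J}$ is obtained by moving line $j$ to the right end, and $f\le dP(N)$.
In the remaining case $N\in J\cup\{j\}$, and there is a line $k<N$ outside $J\cup\{j\}$.
We regard $z_{j,J}$ as a function $F(t,\beta)$ of $t$ and $\beta=\alpha_N$, and apply lemma \ref{drop} at the single point $\beta=\alpha_k$.

First we bound $D=\deg_\beta F$.
We can obtain $z_{j,J}$ by reordering the first $N-1$ lines, which does not involve $\beta$, and then moving line $N$ to the left.
Hence $D\le dP(N)$.

Next we factor $F$. Let us perform three operations on the path:
\begin{enumerate}
\item move line $k$ to the right, to position $N-1$;
\item apply $\sigma_{N-1}$, and delete the last step, which is now line $k$;
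\item move line $N$ to the left, to position $k$.
\end{enumerate}
The result is a path of length $N-1$, with lines $1,\dots,k-1,N,k+1,\dots,N-1$.
Its field coordinates, together with $\beta$, define a rational map $\varphi$ from $\PP^1\times C$ to $Y=(\PP^1)^m\times C$, where $m=O(N)$.
By lemmas \ref{comp} and \ref{move}, in the Segre embedding of $Y$ we have $\deg_t\varphi\le\kappa(N)$ for a polynomial $\kappa$ depending only on $R$.
Since $k\notin J\cup\{j\}$, we have $F=\Phi\circ\varphi$.
Here $\Phi$ is the function $z_{j',J'}$ of a path of length $N-1$, whose $k$-th parameter is the coordinate on $C$, and $(j',J')$ is obtained from $(j,J)$ by replacing $N$ with $k$.

At $\beta=\alpha_k$ the flip in the second operation is trivial by (R), and the third operation undoes the first.
So $\varphi(t,\alpha_k)$ consists of the first $N-1$ steps of the original path.
As $t$ varies, it describes a coordinate line of $Y$ on which all the other coordinates are generic.
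Such a line misses the indeterminacy locus of $\Phi$, because this locus has codimension at least two.
The degree of $\Phi$ on this line is some $f'\le g_{N-1}$.
(If $t$ is a coordinate of $z_N$, the image is a generic point, and $f'=0$.)

Lemma \ref{drop} now gives $(f-f')^2\le2\kappa(N)fD$, and therefore $\sqrt f\le\sqrt{f'}+\sqrt{2\kappa(N)D}$.
Collecting the three cases, we find a polynomial $Q$ such that
\[
\sqrt{g_N}\le\sqrt{g_{N-1}}+Q(N).
\]
Summation over $N$ completes the proof.
\end{proof}

Let us return to the lattice $\Z^2$.
The horizontal edges in column $m$ carry a parameter $\alpha_m$, and the vertical edges in row $n$ carry a parameter $\beta_n$.
These are arbitrary points of $C$ for which the flips with parameters $(\alpha_m,\beta_n)$ and $(\beta_n,\alpha_m)$ are defined and dominant.
In particular the equation may be autonomous.
We give initial data on any staircase made of $N$ steps to the right or upwards; a corner is a special case.
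Let $d_N$ be the largest total degree of a field coordinate in the rectangle spanned by such a staircase.

\begin{Corollary}\label{entropy}
We have $d_N\le AN^\nu$. Thus every equation satisfying {\rm(C)} and {\rm(R)} has zero algebraic entropy.
\end{Corollary}
\begin{proof}
Apart from $u_0$, each field in the rectangle is a component of some $z_{j,J}$, with specialised parameters.
\end{proof}

\subsection{The nondegenerate case}
\begin{Definition}
The equation \eqref{eq} is {\em nondegenerate} if the map $z\mapsto\ell_e(\beta)(z)$ is dominant for generic $e$ and $\beta$.
\end{Definition}
In this subsection we assume nondegeneracy. The bound on $\delta_n$ can then be improved to a constant.

\begin{Proposition}\label{bounded}
The generic map $\ell_e(\beta)$ is birational, and the sequence $\delta_n$ is bounded.
\end{Proposition}
\begin{proof}
If $\ell_e(\beta)$ has topological degree $\mu$, then $\mu^n\le\delta_n^{\,d}$ by B\'ezout's theorem. Proposition \ref{monopoly} forces $\mu=1$.

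Take a generic path consisting of a path $\gamma$ of length $n$ and a last step $e$, with state $s$ and parameter $\alpha$.
Moving the last line to the front gives a step $\tilde e$ followed by a path $\tilde\gamma$. By \eqref{mono},
\begin{equation}\label{intertwine}
y:=M_\gamma(\beta)\big(\ell_e(\beta)(z)\big)=\ell_{\tilde e}(\beta)\big(M_{\tilde\gamma}(\beta)(z)\big).
\end{equation}
The pair $(\tilde\gamma,\alpha)$ is generic. So $M_{\tilde\gamma}(\beta)$ is regular at $\beta=\alpha$, and $w=M_{\tilde\gamma}(\alpha)$ is a birational map of degree $\delta_n$.
We shall read off $w$ from a bounded number of Taylor coefficients of $y$.

Let $\ep=h(\beta)-h(\alpha)$, where $h$ is a fixed non-constant rational function on $C$. By \eqref{const},
\[
\ell_e(\beta)(z)=s+\ep\,r_1(z)+\ep^2r_2(z)+\cdots,
\]
where the $r_k$ are rational maps whose degrees do not depend on $n$.
The map $M_\gamma$ has a Taylor expansion at the generic point $(s,\alpha)$.
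Hence the coefficient of $\ep^k$ in $y$ is a polynomial of degree at most $k$ in the components of $r_1(z),\dots,r_k(z)$, with coefficients independent of $z$.

Write the inverse of $\ell_{\tilde e}(\beta)$ as $(B_1/B_0,\dots,B_d/B_0)$, where the $B_i$ are polynomials whose coefficients are power series in $\ep$.
Let $k_0$ be the order in $\ep$ of the non-zero series $B_0(\ell_{\tilde e}(\beta)(z))$.
Since $\tilde e$ is generic, the $B_i$ and $k_0$ can be chosen independently of $n$.
As $w$ is dominant, replacing $z$ by $M_{\tilde\gamma}(\beta)(z)=w(z)+O(\ep)$ does not change this order.
Thus \eqref{intertwine} gives
\[
w_i(z)=\frac{[\ep^{k_0}]\,B_i(y)}{[\ep^{k_0}]\,B_0(y)}\qquad(i=1,\dots,d),
\]
where $[\ep^{k_0}]$ extracts a coefficient.
The numerator and the denominator are polynomials of degree at most $k_0$ in the components of $r_1(z),\dots,r_{k_0}(z)$.
So the degree of $w$ is bounded independently of $n$.
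\end{proof}

\begin{Theorem}\label{quad}
For a nondegenerate equation, every $z_{j,J}$ has degree $O(N)$ in each coordinate of the initial fields. Consequently $d_N=O(N^2)$.
\end{Theorem}
\begin{proof}
By adding one step in front of the path, we may suppose that the coordinate $t$ under consideration is not a coordinate of $u_0$.
We keep $u_0$ and the parameters fixed and generic.

Let $s_j=z_{j,\emptyset}$. This is the image of $z_j$ under the monodromy of the first $j-1$ steps at $\beta=\alpha_j$.
By proposition \ref{bounded}, the change of variables $(z_1,\dots,z_N)\mapsto(s_1,\dots,s_N)$ is triangular and birational.
The same holds for every ordering of the lines, so a path formed by a set $J$ of lines placed first depends only on the $s_i$ with $i\in J$.
The proof of lemma \ref{move} shows that $\deg_ts_j=O(1)$.
By lemma \ref{comp}, it remains to show that $z_{j,J}$ has bounded degree in each $s_i$.

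Let $M_J$ be the monodromy of the lines in $J$, placed first. Then
\[
z_{j,J}=M_J(\alpha_j)^{-1}(s_j),
\]
and $M_J$ does not depend on $s_j$.
The inverse of a birational map of $\PP^d$ of degree $\delta$ has degree at most $\delta^{d-1}$. So $z_{j,J}$ has bounded degree in $s_j$.
It does not depend on $s_i$ for $i\notin J\cup\{j\}$.
For $i\in J$, we put line $i$ last among the lines in $J$. With $I=J\setminus\{i\}$ we have
\[
z_{j,J}=\ell_e(\alpha_j)^{-1}(z_{j,I}),
\]
where $e$ is the step with state $z_{i,I}$ that follows the lines in $I$.
Neither $z_{j,I}$ nor the initial vertex of $e$ depends on $s_i$, and we have just seen that $z_{i,I}$ has bounded degree in $s_i$.
Hence so does $z_{j,J}$.
\end{proof}

\begin{Theorem}\label{lax}
For a nondegenerate equation there is a matrix $L(u,x,u';\alpha,\beta)\in PGL_{r+1}$, for some $r$, rational in $u,x,u',\alpha$ and algebraic in $\beta$, with the following property.
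For paths in a dense Zariski open set, the equation \eqref{eq} with parameters $\alpha_1,\alpha_2$ is equivalent to the identity in $\beta$
\begin{equation}\label{laxeq}
L(u_0,x_1,u_1;\alpha_1,\beta)\,L(u_1,x_2,u_2;\alpha_2,\beta)=L(u_0,x_1',u_1';\alpha_2,\beta)\,L(u_1',x_2',u_2;\alpha_1,\beta).
\end{equation}
\end{Theorem}
\begin{proof}
We work over an algebraic closure of the function field of $C$, and take for $\beta$ the generic point of $C$.
Choose general constants $u_*,x_*,\alpha_*$, and put
\[
a(u)=\ell_{(u_*,x_*,u;\alpha_*)},\qquad b(u)=\ell_{(u,x_*,u_*;\alpha_*)}.
\]
Consider the paths that begin and end with the vertex value $u_*$, and all of whose steps have birational monodromy.
Their monodromies form a semigroup $S$, which has bounded degree by proposition \ref{bounded}.
By lemma \ref{weil} in the appendix, there is a birational model of $\PP^d$ in some $\PP^r$ on which the group generated by $S$ acts by projective transformations.
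For a general step $e=(u,x,u';\alpha)$, both $a(u)\,\ell_e\,b(u')$ and $a(u')\,b(u')$ lie in $S$.
Therefore
\[
L(u,x,u';\alpha,\beta):=a(u)\circ\ell_e\circ a(u')^{-1}
\]
is a projective transformation of this model.
Its matrix is found from its action by linear algebra, so it is rational in $e$.

Let $\gamma$ and $\gamma'$ be the two paths in \eqref{laxeq}.
They have the same end vertices, so \eqref{laxeq} is equivalent to $M_\gamma=M_{\gamma'}$, that is, to $M_{\sigma_1\gamma}=M_{\gamma'}$.
It remains to see that, in a dense open set, a path of length two with given $u_0$ and given parameters is determined by its monodromy.
By \eqref{const}, the value of the monodromy at the first parameter is the first state.
We then know the first factor in \eqref{mono}, hence the second factor, and \eqref{const} gives the second state.
\end{proof}

\section{Linearisation of the periodic problem}\label{secper}
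In this section we no longer assume nondegeneracy.
Fix $N\ge3$, and consider infinite paths with $z_{k+N}=z_k$ and $\alpha_{k+N}=\alpha_k$.
For fixed $\alpha=(\alpha_1,\dots,\alpha_N)$ they form the space $V=\C^{dN}$, with points $y=(z_1,\dots,z_N)$.

Let us place line $k\in\Z$ at the point $k$ of the real axis.
The {\em transfer map} $T_i$ slides all the lines $k\equiv i \pmod N$ to the left by $N$, with a flip at each crossing of a line that stays in place.
It is a birational map of $V$; for $p=0$ these are Veselov's transfer maps \cite{Veselov}.
The periodic flips satisfy the Coxeter relations of the affine symmetric group, so the fields depend only on the final positions of the lines. Hence
\begin{equation}\label{transfer}
T_iT_j=T_jT_i,\qquad T_1T_2\cdots T_N={\rm id}.
\end{equation}
By specialising theorem \ref{poly}, we see that every element of the group generated by the $T_i$ has polynomial degree growth.
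We now determine its orbits. We allow some parameters to coincide, so that periodic staircases for an autonomous equation are included.

The tool is a family of B\"acklund transformations. When a Lax matrix is available, such families are well known \cite{KS}.

\begin{Lemma}\label{back}
Let $m$ be a positive integer. There are a disc $\Delta\subset C$ and a non-empty open set $W\subset V$, in the complex topology, with the following property.
For every $\alpha\in\Delta^N$ there are local biholomorphisms $T(\beta)$ of $V$, for $\beta\in\Delta$, such that
\begin{itemize}
\item every word of length at most $m$ in the maps $T(\beta)^{\pm1}$ is defined on $W$, and is a holomorphic algebraic function of $y$ and of its parameters,
\item $T(\beta)T(\beta')=T(\beta')T(\beta)$,
\item $T(\alpha_i)=T_i$.
\end{itemize}
\end{Lemma}
\begin{proof}
Choose general points $a\in C$ and $y^\circ\in V$.
Let all parameters be close to $a$, and let $y$ be close to a cyclic shift of $y^\circ$.
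Append to one period $\gamma$ of $y$ a line with parameter $\beta$ and state $z$ close to $z_{N+1}=z_1$.
By (R), the flips that move this line to the front are close to the identity.
If all parameters equal $a$, then $M_\gamma(\beta)$ is the constant map $z\mapsto z_1$.
By the implicit function theorem, $M_\gamma(\beta)$ has a unique fixed point $z$ near $z_1$, which is holomorphic and algebraic in all the data.
With this state appended, the path left behind is again periodic, and we call it $T(\beta)y$.
The map $T(\beta)$ is close to the cyclic shift. This proves the first assertion for small $\Delta$ and $W$.

To compute $T(\beta')T(\beta)y$ we append two lines, whose states are the same before and after they cross $\gamma$.
Flip these two lines. By lemma \ref{sym}, the new pair of states has the same property and leaves the same path behind.
The flip is close to the identity, so by uniqueness of the fixed points the new pair is the one that computes $T(\beta)T(\beta')y$.

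Finally let $\beta=\alpha_i$. The crossing with line $i$ is then trivial.
The extra line leaves this crossing with the state $z_i$, crosses the next $N-1$ lines, and hands its state to the next copy of line $i$. This is the map $T_i$.
\end{proof}

\begin{Theorem}\label{linear}
Let $\alpha$ be a generic point of $C^N$, or of a subvariety defined by some equations $\alpha_i=\alpha_j$.
Let $f$ belong to the group generated by the transfer maps, and let $y\in V$ be generic.
Then the Zariski closure of the orbit $\{f^n(y)\}_{n\ge0}$ is a finite union of varieties, each of which is birational to a connected commutative algebraic group on which a power of $f$ acts by a translation.
\end{Theorem}
\begin{proof}
Genericity refers here to a finitely generated field of definition of $C$ and $R$.
Any two generic pairs $(\alpha,y)$ are conjugate under an automorphism of $\C$ over this field, so it is enough to treat one pair.
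We take it in $\Delta^N\times W$.
All the words used below have length bounded in terms of $f$ and $\dim V$, and we choose $m$ in lemma \ref{back} accordingly.

For $b=(\beta_1,\beta_1',\dots,\beta_k,\beta_k')\in\Delta^{2k}$, put
\[
S_b=\prod_{i=1}^kT(\beta_i)T(\beta_i')^{-1}.
\]
These maps commute, and their products and inverses have the same form.
We call $b$ {\em trivial} if the $\beta_i'$ are a permutation of the $\beta_i$; then $S_b={\rm id}$.
By \eqref{transfer} we have $T_i^N=\prod_jT_iT_j^{-1}$. Hence $g:=f^N$ equals $S_{b_0}$ for some $b_0$.

Let $Z_k$ be the Zariski closure of $\{S_by:b\in\Delta^{2k}\}$.
It is irreducible, and since $S_by$ is algebraic in $b$, its dimension is the maximal rank of $b\mapsto S_by$.
The $Z_k$ increase with $k$. Suppose that $Z_{k+1}=Z_k$.
Then for $b$ in some open subset of $\Delta^{2k+2}$ we have $S_by=S_{b'}y$ with $b'\in\Delta^{2k}$.
Applying one more factor and using analytic continuation, we get $Z_{k+2}=Z_{k+1}$.
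So the sequence stabilises after at most $\dim V$ steps, at a variety $Z$ of some dimension $s$, which is invariant under $g$.

The variety $Z$ does not change if we replace $y$ by $S_by$.
Taking $b$ very general and close to a trivial value, we may assume that $y$ is a generic point of $Z$, over a field of definition of $Z$ and $g$.
It is still a generic point of $V$ in the original sense.
In particular $Z$ is smooth at $y$, and every $g^n$ is a local isomorphism at $y$.

Choose an $s$-dimensional algebraic slice through a point $b^*$ of maximal rank, on which $b\mapsto S_by$ is an immersion, and compose with $S_{b^*}^{-1}$.
We obtain an $s$-dimensional smooth germ $B$ of parameters, centred at a trivial value, such that $b\mapsto S_by$ maps $B$ isomorphically onto the germ of $Z$ at $y$. The points
\begin{equation}\label{parallelogram}
(S_bS_cy,\ S_cy,\ S_bS_{c'}y,\ S_{c'}y)\qquad(b,c,c'\in B)
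\end{equation}
form a smooth germ $\Gamma_0\subset Z^4$, which is a graph over the last three factors.
Its Zariski closure $\Gamma$ is irreducible of dimension $3s$.

We claim that the point \eqref{parallelogram} lies in $\Gamma$ for all $b\in\Delta^{2k}$ and $c,c'\in B$.
If $b$ is close to a trivial value, then $S_by=S_{b'}y$ for some $b'\in B$.
By commutativity $S_bS_cy=S_{b'}S_cy$, and likewise for $c'$.
This proves the claim for such $b$, and analytic continuation proves it for all $b$.
Applying the claim to $S_{b_0}S_b$ with $b\in B$, we see that $\Gamma$ is invariant under $G=g\times{\rm id}\times g\times{\rm id}$.

Thus $G^n(\Gamma_0)$ is a smooth local branch of $\Gamma$, and is again a graph over the last three factors.
Let $\pi$ be the projection to the last two factors.
The fibre of $\pi$ in $\Gamma_0$ over $(y,y)$ is the germ of the diagonal of $Z\times Z$.
So the fibre in $G^n(\Gamma_0)$ over $(g^n(y),y)$ is the germ of the graph of $g^n|_Z$.
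A smooth local branch lifts to an open subset of the normalisation $\widetilde\Gamma$.
Therefore the graph of $g^n|_Z$ is the image of an irreducible component of a fibre of the fixed morphism $\widetilde\Gamma\to Z^2$.
These images have bounded degree, so the iterates of $g|_Z$ have bounded degree.

By lemma \ref{weil}, on a birational model of $Z$ the map $g$ belongs to an algebraic group acting regularly.
The closure $H$ of its powers is a commutative algebraic group, and the $g$-orbit of $y$ is dense in $Hy$.
Each component of $Hy$ is a quotient of the identity component of $H$, which contains a power of $g$.
The $f$-orbit of $y$ is the union of the images of this $g$-orbit under $f^i$, $0\le i<N$, and the theorem follows.
\end{proof}

By a theorem of Amerik and Campana \cite{AC}, the closures of generic orbits are the generic level sets of the rational first integrals.
So theorem \ref{linear} says that the periodic problem has enough rational first integrals to reduce its dynamics to a translation.

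\section{Concluding remarks and discussions}
We have shown that the two local conditions (C) and (R) imply zero algebraic entropy and the linearisation of the periodic problem.
For nondegenerate equations they also imply quadratic growth and the existence of a Lax pair.
In particular, a lattice equation with positive entropy cannot be embedded in a family satisfying (C) and (R), even after adding further fields.
A mapping with positive entropy, such as the extended Hietarinta-Viallet mapping
\[
\phi:(x_{n-1},x_n)\mapsto\Big(x_n,\,-x_{n-1}+x_n+\frac1{x_n^k}\Big)\qquad(k\ge2)
\]
of \cite{KMT}, is not a periodic reduction of any such family.

The same mapping shows that (R) cannot be omitted.
Let $p=0$, $q=2$, and $R(x_1,x_2)=(\phi(x_2),\phi^{-1}(x_1))$.
This map is involutive and nondegenerate. It satisfies (C), since both sides send $(x_1,x_2,x_3)$ to $(\phi^2(x_3),x_2,\phi^{-2}(x_1))$.
However, the monodromy of $n$ steps is $\phi^n$, whose degree grows exponentially.
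Thus consistency forces integrability only together with a suitable dependence on the lattice parameters.

Some questions remain open.
We have not determined the best exponent $\nu$ in theorem \ref{poly}, and we do not know whether $\nu=2$ also holds for degenerate equations.
Our initial data are free, so systems with constraints along the edges are covered only when they can be rewritten in the form \eqref{eq}.
Finally, we have said nothing about the converse problem, which is to construct a consistent family from a multi-component equation of zero entropy.

\appendix
\section{Appendix: birational maps of bounded degree}
We record the forms of Weil's regularisation theorem used in theorems \ref{lax} and \ref{linear}.
The ground field is algebraically closed of characteristic zero.

\begin{Lemma}\label{weil}
{\rm(i)} Let $g$ be a birational map of an irreducible variety $Z$, such that the graphs of its iterates have bounded degree.
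Then on some birational model of $Z$, the map $g$ belongs to an algebraic group acting regularly.

{\rm(ii)} Let $S$ be a non-empty semigroup of birational maps of $\PP^d$ of bounded degree.
Then there is a birational map from $\PP^d$ to a subvariety of some $\PP^r$, not contained in a hyperplane, which conjugates $S$ into $PGL_{r+1}$.
\end{Lemma}
\begin{proof}
Part (i) is Weil's theorem \cite{Weil}, in the form given by Huckleberry and Zaitsev \cite{HZ}.

For (ii) we use the following facts about the Zariski topology of the Cremona group \cite[Section 2]{BF}.
Translations are homeomorphisms, the maps of degree at most $\delta$ form a closed Noetherian subset, and a closed subgroup of bounded degree is an affine algebraic group.
The closure $G$ of $S$ is a semigroup of bounded degree.
For $g\in G$, the decreasing sequence of closed sets $g^nG$ stabilises, so $gG=G$.
Hence $G$ is a group, and therefore an affine algebraic group.
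By \cite{Weil} it acts regularly on a model of $\PP^d$, which we may take smooth by removing its singular locus.
By Sumihiro's theorem \cite{Sumihiro}, a dense open subset of this model has an embedding $\iota$ in a projective space that is equivariant for the identity component $G^\circ$.
Let $g_1,\dots,g_m$ represent the cosets of $G^\circ$.
The map $x\mapsto(\iota(g_1x),\dots,\iota(g_mx))$, followed by the Segre embedding, is equivariant for $G$.
We take for $\PP^r$ the linear span of its image.
\end{proof}

\begin{thebibliography}{99}

\bibitem{SC}
Grammaticos, B., Ramani, A. and Papageorgiou, V.,
Do integrable mappings have the Painlev\'e property?,
\textit{Phys. Rev. Lett.} \textbf{67}, 1825--1828 (1991).

\bibitem{HV}
Hietarinta, J. and Viallet, C.,
Singularity confinement and chaos in discrete systems,
\textit{Phys. Rev. Lett.} \textbf{81}, 325--328 (1998).

\bibitem{BV}
Bellon, M. P. and Viallet, C. M.,
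Algebraic entropy,
\textit{Comm. Math. Phys.} \textbf{204}, 425--437 (1999).

\bibitem{KMT}
Kanki, M., Mase, T. and Tokihiro, T.,
Algebraic entropy of an extended Hietarinta-Viallet equation,
\textit{J. Phys. A: Math. Theor.} \textbf{48}, 355202 (2015).

\bibitem{Nijhoff}
Nijhoff, F. W.,
Lax pair for the Adler (lattice Krichever-Novikov) system,
\textit{Phys. Lett. A} \textbf{297}, 49--58 (2002).

\bibitem{BS}
Bobenko, A. I. and Suris, Yu. B.,
Integrable systems on quad-graphs,
\textit{Int. Math. Res. Not.} \textbf{2002}, 573--611 (2002).

\bibitem{ABS}
Adler, V. E., Bobenko, A. I. and Suris, Yu. B.,
Classification of integrable equations on quad-graphs. The consistency approach,
\textit{Comm. Math. Phys.} \textbf{233}, 513--543 (2003).

\bibitem{Veselov}
Veselov, A. P.,
Yang-Baxter maps and integrable dynamics,
\textit{Phys. Lett. A} \textbf{314}, 214--221 (2003).

\bibitem{TGR}
Tremblay, S., Grammaticos, B. and Ramani, A.,
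Integrable lattice equations and their growth properties,
\textit{Phys. Lett. A} \textbf{278}, 319--324 (2001).

\bibitem{Viallet}
Viallet, C. M.,
Algebraic entropy for lattice equations,
arXiv:math-ph/0609043 (2006).

\bibitem{KMMT}
Kanki, M., Mada, J., Mase, T. and Tokihiro, T.,
Irreducibility and co-primeness as an integrability criterion for discrete equations,
\textit{J. Phys. A: Math. Theor.} \textbf{47}, 465204 (2014).

\bibitem{RT}
Roberts, J. A. G. and Tran, D. T.,
Algebraic entropy of (integrable) lattice equations and their reductions,
\textit{Nonlinearity} \textbf{32}, 622--653 (2019).

\bibitem{Mase}
Mase, T.,
Exact calculation of degrees for lattice equations: a singularity approach,
preprint (2024).

\bibitem{Hu}
Hu, F.,
Degree growth of rational and meromorphic self-maps,
arXiv:2610.18094 (2026).

\bibitem{SV}
Suris, Yu. B. and Veselov, A. P.,
Lax matrices for Yang-Baxter maps,
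\textit{J. Nonlinear Math. Phys.} \textbf{10}, suppl. 2, 223--230 (2003).

\bibitem{AY}
Adler, V. E. and Yamilov, R. I.,
Explicit auto-transformations of integrable chains,
\textit{J. Phys. A: Math. Gen.} \textbf{27}, 477--492 (1994).

\bibitem{KS}
Kuznetsov, V. B. and Sklyanin, E. K.,
On B\"acklund transformations for many-body systems,
\textit{J. Phys. A: Math. Gen.} \textbf{31}, 2241--2251 (1998).

\bibitem{AC}
Amerik, E. and Campana, F.,
Fibrations m\'eromorphes sur certaines vari\'et\'es \`a fibr\'e canonique trivial,
\textit{Pure Appl. Math. Q.} \textbf{4}, 509--545 (2008).

\bibitem{Weil}
Weil, A.,
On algebraic groups of transformations,
\textit{Amer. J. Math.} \textbf{77}, 355--391 (1955).

\bibitem{HZ}
Huckleberry, A. and Zaitsev, D.,
Actions of groups of birationally extendible automorphisms,
in \textit{Geometric Complex Analysis (Hayama, 1995)}, World Scientific, 261--285 (1996).

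\bibitem{BF}
Blanc, J. and Furter, J.-P.,
Topologies and structures of the Cremona groups,
\textit{Ann. of Math.} \textbf{178}, 1173--1198 (2013).

\bibitem{Sumihiro}
Sumihiro, H.,
Equivariant completion,
\textit{J. Math. Kyoto Univ.} \textbf{14}, 1--28 (1974).

\end{thebibliography}
\end{document}
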